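\documentstyle[12pt,aps]{revtex}
\begin{document}
\title{Exact threshold for dissipative structure formation in irradiated solids of arbitrary microstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the condition under which heat released by defects can destabilise an irradiated solid, for any specimen shape and any network of thermally activated rearrangements. Let the configurations and barriers span an energy $W$ and take up a fraction $\eta$ of the beam power. Instability then needs a relative temperature rise above $(4kT/W)^2/\eta$, and can be realised at ambient temperature $T_0$ if and only if $\eta(W/kT_0)^2>108$. The largest growth rate is found exactly, and the bound is extended to finite amplitude. For cold-rolled Fe and Ni under 100 MeV oxygen ions, we estimate that such an instability requires $\eta W^2$ of at least about 1~eV$^2$, far more than displacement damage provides.
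\end{abstract}

A solid that stores part of the energy flowing through it can return this energy steadily or in repeated bursts. The second outcome is a dissipative structure in time~\cite{gp}. Under irradiation the store consists of defects, whose annealing warms the lattice and so speeds further annealing. Sudden releases of this kind occur in solid methane~\cite{carp}, and self-oscillations of temperature and defect density have been predicted for irradiated crystals~\cite{ss}. Later studies have followed the influence of dislocation density and cooling~\cite{vel} and the coupling to spatial patterns~\cite{proc}. Each of these theories begins by choosing a particular reaction scheme.

The simplest scheme is that of Sal'nikov~\cite{sal}, where one species decays in a single step of activation energy $E$. If it carries a fraction $\eta$ of the power supplied to a uniformly heated plate, instability requires $\eta E(T-T_0)/kT^2>1$, and hence $\eta E>4kT_0$. Real microstructures are richer. Sen, Aggarwal and Tiwari~\cite{sen} observed a reversible rise of resistivity, with jumps, in cold-rolled Fe and Ni under swift ions. They attributed it to metastable rearrangements at dislocations and grain boundaries, decaying with positive feedback. They gave no condition for such feedback to produce an instability. The one-step criterion cannot supply it, since the number of configurations and their connections are unknown.

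General thermodynamics has so far left this question open. The Glansdorff--Prigogine criterion guarantees stability when an excess entropy production is positive, but its sign must be found model by model~\cite{gp,mn}. A driven network can have a negative heat capacity~\cite{bok}. Entropy production is known to limit current fluctuations~\cite{gin}, relaxation spectra at fixed temperature~\cite{kol}, and response relative to noise, both static~\cite{pta} and at finite frequency~\cite{freq}. These results do not give the threshold of a network that is coupled to its own heat release.

In this Letter we obtain that threshold for all microstructures at once. We first bound the feedback by the power dissipated in the rearrangements, and then construct microstructures that approach the bound as closely as desired. They can be unstable where the one-step criterion predicts stability. The result is extended to finite amplitudes and to vacancy--interstitial recombination, and is then applied to Fe and Ni. The work is theoretical, and all experimental figures are taken from Ref.~\cite{sen}.

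We describe the microstructure as a collection of units, such as dislocation segments or patches of grain boundary. A unit is small on the scale over which $T$ varies. It has any finite number of configurations $i$, with energies $\epsilon_i$, statistical weights $g_i$ and densities $n_i({\bf x},t)$. The thermal and beam-induced fluxes from $i$ to $j$ are
\begin{equation}
a_{ij}=\frac{\nu_{ij}}{g_i}\,n_i\,e^{-(B_{ij}-\epsilon_i)/kT},\qquad b_{ij}=r_{ij}n_i .
\label{flux}
\end{equation}
The prefactors $\nu_{ij}$ and saddle energies $B_{ij}\ge\epsilon_i,\epsilon_j$ are symmetric in $i,j$, and thermal steps connect all configurations of a unit. The rates $r_{ij}\ge0$ are arbitrary but independent of $T$, so they include both damage and beam-induced annealing. Many kinds of unit may coexist, and they may vary from place to place. We assume that the $\epsilon_i$ and $B_{ij}$ of each kind lie in an interval of width $W$. Atoms within a unit may interact in any way, while different units interact through the temperature.

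With $f_{ij}=a_{ij}+b_{ij}$ and stored energy $U=\sum_i\epsilon_in_i$, the equations of motion are
\begin{equation}
\dot n_i=\sum_j(f_{ji}-f_{ij}),\qquad C\dot T=P-{\cal L}(T-T_0)-\dot U .
\label{eom}
\end{equation}
Here $P({\bf x})\ge0$ is the deposited power density, $C({\bf x})$ is the heat capacity, and ${\cal L}u=-\nabla\cdot(\kappa\nabla u)+hu$ describes conduction and cooling. The specimen is bounded and connected, and each part of its surface is insulated or held at $T_0$. Surface cooling can be included in $h\ge0$. Some heat must escape, so the form
\[
Q(u,w)=\int(\kappa\nabla u\cdot\nabla w+huw),\qquad Q[u]=Q(u,u),
\]
is positive definite. There is exactly one stationary state, marked by an asterisk. Its temperature rise $\theta=T^*-T_0$ solves ${\cal L}\theta=P$, and the $n_i^*>0$ are the stationary populations at $T^*$.

The activity of the microstructure is measured by
\[
\sigma=\sum_{i<j}(a_{ij}-a_{ji})\ln\frac{a_{ij}}{a_{ji}},\qquad K=\sum_{i,j}b_{ij},
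\]
the entropy production of the thermal steps (in units of $k$) and the rate of beam-induced steps. We say that it takes up at most a fraction $\eta$ of the beam power if, at every point,
\begin{equation}
kT^*(\sigma^*+2K^*)\le\eta P .
\label{eta}
\end{equation}
To interpret this, put $\mu_i=\epsilon_i+kT^*\ln(n_i^*/g_i)$. Then $kT^*\ln(a^*_{ij}/a^*_{ji})=\mu_i-\mu_j$, and stationarity turns the left side of (\ref{eta}) into $\sum b^*_{ij}(\mu_j-\mu_i+2kT^*)$. This is the free energy supplied by the beam, plus $2kT^*$ per event. Suppose that each beam-induced step ends in a configuration whose $n_i^*/g_i$ is smaller by at least a factor $e^2$, as for ordinary dilute damage. The expression is then at most $\sum b^*_{ij}(\epsilon_j-\epsilon_i)$, and $\eta$ may be taken as the fraction of the power that goes into defects.

Our main result is stated in terms of
\begin{equation}
\Gamma({\bf x})=\eta\left(\frac{W}{4kT^*}\right)^2\frac{P}{T^*},\qquad
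\lambda=\sup_u\frac{\int\Gamma u^2-Q[u]}{\int Cu^2},
\label{lam}
\end{equation}
neither of which depends on the details of the microstructure. It has two parts. (1) If $\lambda\le0$, no microstructure with the given $W$ and $\eta$ has a growing small perturbation. (2) If $\lambda>0$, unstable microstructures exist, and the least upper bound of their growth rates is exactly $\lambda$.

We begin with an inequality that holds at each point, arbitrarily far from the stationary state. Define
\[
H=\sum_i\left[n_i\ln\frac{n_i}{n_i^*}-n_i+n_i^*\right]\ge0,\qquad
\phi=\frac1{kT^*}-\frac1{kT},\qquad \xi=\frac{W|\phi|}{2}.
\]
With $\sigma$ and $K$ taking their instantaneous values, we claim that
\begin{equation}
\dot H-\phi\,\dot U\le\frac12(\sigma+2K)\,(e^{\xi}-1-\xi).
\label{key}
\end{equation}
The number of units of each kind is conserved, so we may measure their energies from the middle of the interval. Then $|\epsilon_i\phi|\le\xi$ and $|B_{ij}\phi|\le\xi$. Put
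\[
z_i=\ln(n_i/n_i^*)-\epsilon_i\phi,\qquad d_{ij}=z_i-z_j .
\]
The left side of (\ref{key}) equals $\sum_iz_i\dot n_i=-\sum_{i,j}f_{ij}d_{ij}$. Equation (\ref{flux}) gives
\[
a^*_{ij}e^{z_i}=e^{-B_{ij}\phi}a_{ij},\qquad b^*_{ij}e^{z_i}=e^{-\epsilon_i\phi}b_{ij}.
\]
The stationary fluxes balance at every configuration, so $\sum_{i,j}f^*_{ij}(e^{z_i}-e^{z_j})=0$. Adding this vanishing sum, we find
\begin{eqnarray}
\dot H-\phi\,\dot U&=&\sum_{i,j}a_{ij}\left[-d_{ij}+e^{-B_{ij}\phi}(1-e^{-d_{ij}})\right]\nonumber\\
&&+\sum_{i,j}b_{ij}\left[-d_{ij}+e^{-\epsilon_i\phi}(1-e^{-d_{ij}})\right].
\label{id}
\end{eqnarray}
The bracket in the second sum is largest at $d_{ij}=-\epsilon_i\phi$, where it equals $e^{-\epsilon_i\phi}-1+\epsilon_i\phi$. The second sum is therefore at most $K(e^\xi-1-\xi)$.

In the first sum we take each step together with its reverse. Write $a=a_{ij}$, $a'=a_{ji}$, $J=a-a'$, $X=\ln(a/a')$, $d=d_{ij}$ and $\gamma=e^{-B_{ij}\phi}$. The pair contributes $-Jd-\gamma D$, where
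\[
D=ae^{-d}+a'e^{d}-a-a'=2\sqrt{aa'}\left[\cosh\left(d-\frac X2\right)-\cosh\frac X2\right].
\]
The function $\cosh\sqrt y$ is convex for $y\ge0$, and so lies above its tangent at $y=X^2/4$. This gives $D\ge(J/X)\,d(d-X)$, with $J/X=a$ when $X=0$. The estimate is a form of the parabolic bound of Gingrich {\it et al.}~\cite{gin}. Hence
\[
-Jd-\gamma D\le(\gamma-1)Jd-\gamma\frac JXd^2\le JX\frac{(\gamma-1)^2}{4\gamma}=JX\sinh^2\frac{B_{ij}\phi}{2}.
\]
Summing over pairs gives at most $\sigma\sinh^2(\xi/2)\le\frac12\sigma(e^\xi-1-\xi)$, which proves (\ref{key}).

Now let $u=T-T^*$ and $\delta n_i=n_i-n_i^*$ be small, so that $\phi\simeq u/kT^{*2}$. Both sides of (\ref{key}) begin at second order. Keeping this order, multiplying by $kT^{*2}$ and using (\ref{eta}), we obtain for the linearised motion
\[
\frac{\partial}{\partial t}\left[\frac{kT^{*2}}{2}\sum_i\frac{\delta n_i^2}{n_i^*}\right]-u\,\dot U\le\Gamma u^2 .
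\]
The heat equation reads $C\dot u=-{\cal L}u-\dot U$. Multiplying it by $u$, adding and integrating, we have
\begin{equation}
\frac{d}{dt}\,\frac12\int\left[Cu^2+kT^{*2}\sum_i\frac{\delta n_i^2}{n_i^*}\right]
\le\int\Gamma u^2-Q[u]\le\lambda\int Cu^2 .
\label{lyap}
\end{equation}
For $\lambda\le0$ this positive functional cannot increase. For $\lambda>0$ it grows no faster than $e^{2\lambda t}$. Part (1) and the upper bound in part (2) follow.

To show that the bound cannot be lowered, we construct a unit with configurations $0,1,\ldots,M$, where $M=m+2p$ and $m\ge2$. Thermal steps join neighbours in this list, and the beam takes $M$ back to $0$. The energy falls from $\epsilon_0=W/2$ to $\epsilon_m=0$ in $m$ equal steps. It then rises by $W/2m$ and returns to zero, $p$ times in succession. Every falling step has its saddle at $W$, and every rising step has its saddle at $W/2m$. We set $g_i=1$ and prescribe
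\[
a^*_{i-1,i}=\frac{m+1}{2}K^*,\qquad a^*_{i,i-1}=\frac{m-1}{2}K^*,\qquad b^*_{M0}=K^*,
\]
\[
n_i^*=\tau K^*e^{-\epsilon_i/kT^*-iX},\qquad X=\ln\frac{m+1}{m-1},
\]
where $\tau$ is a free time scale. These fluxes balance at every configuration. They fix the $\nu_{ij}$ and $r_{M0}$ through (\ref{flux}), and the chosen populations make $\nu_{ij}$ symmetric. Since $2/m\le X\le2/(m-1)$,
\begin{equation}
4K^*\left(1+\frac pm\right)\le\sigma^*+2K^*=K^*(2+MX)\le\frac{4K^*(1+p/m)}{1-1/m}.
\label{cost}
\end{equation}
At each point we choose $K^*$ to give equality in (\ref{eta}). We also take $p/m\ge W/8kT_0$, so that the power $K^*W/2$ put into defects does not exceed $\eta P$ either.

Let $G$ be the derivative of the heat release $-\dot U$ with respect to $T$ at fixed populations. Consider a link with energy drop $q=\epsilon_{i-1}-\epsilon_i$, mean energy $\bar\epsilon$ and saddle $B$. Its contribution to $kT^{*2}G$ is $K^*[q(B-\bar\epsilon)-mq^2/2]$. Over the whole chain,
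\[
\sum qB=\frac{(m+p)W^2}{2m}-\frac{pW^2}{4m^2},\qquad
\sum q\bar\epsilon=\frac{W^2}{8},\qquad
\sum q^2=\frac{MW^2}{4m^2}.
\]
Together with (\ref{cost}), these give
\begin{equation}
G=\frac{K^*W^2}{4kT^{*2}}\left(1+\frac pm-\frac p{m^2}\right)\ge\left(1-\frac1m\right)^2\Gamma .
\label{gain}
\end{equation}

It remains to produce a growing mode. For a perturbation proportional to $e^{st}$ with $s>0$, eliminating the populations gives $-\dot U=\chi({\bf x},s)u$. The function $\chi$ is real and continuous in $s$. All rate constants are proportional to $1/\tau$ while the fluxes are fixed, so $\chi\to G$ as $s\tau\to\infty$. The convergence is uniform in ${\bf x}$ for bounded $P$ and $T^*$. Take any $s_0$ with $0<s_0<\lambda$. By (\ref{lam}) and (\ref{gain}), for large $m$ and then large $\tau$, the self-adjoint operator $sC+{\cal L}-\chi$ has a negative lowest eigenvalue at $s=s_0$. This eigenvalue is continuous in $s$ and positive for large $s$. It therefore vanishes at some $s>s_0$, and its eigenfunction is a mode growing at that rate. This completes part (2).

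The onset of instability is always oscillatory. A mode with $s=0$ would satisfy ${\cal L}u=0$ and hence vanish, so a mode can become unstable only at a nonzero frequency.

With the exact criterion in hand, we can remove the specimen shape from it by a Picone-type argument. Test ${\cal L}\theta=P$ against $u^2/(\theta+\delta)$, with $\delta>0$, and note that $\nabla\theta\cdot\nabla[u^2/(\theta+\delta)]\le|\nabla u|^2$. Letting $\delta\to0$ gives $\int Pu^2/\theta\le Q[u]$, and so
\begin{equation}
\int\Gamma u^2\le\Lambda\,Q[u],\qquad
\Lambda=\max_{\bf x}\ \eta\left(\frac{W}{4kT^*}\right)^2\frac{T^*-T_0}{T^*}.
\label{Lam}
\end{equation}
Instability thus requires $\Lambda>1$, which means that the relative temperature rise must exceed $(4kT^*/W)^2/\eta$ somewhere. For a uniformly heated and cooled plate $\lambda=(h/C)(\Lambda-1)$, and the condition is also sufficient for an unstable microstructure to exist. The ratio $(T^*-T_0)/T^{*3}$ has its maximum, $4/(27T_0^2)$, at $T^*=3T_0/2$. It follows that some combination of specimen, flux and microstructure is unstable if and only if
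\begin{equation}
\eta\left(\frac{W}{kT_0}\right)^2>108 .
\label{108}
\end{equation}

Condition (\ref{Lam}) is quadratic in $W/kT$, whereas the one-step condition is linear in $E/kT$. For $W>16kT$, a network can therefore be unstable at a temperature rise smaller by the factor $16kT/W$ than the one-step criterion allows, even with $E=W$. This gives a precise sense in which microstructure can promote dissipative structures, as proposed in Ref.~\cite{sen}. Our extremal units need widely different prefactors and a large density. They show that $W$ and $\eta$ alone permit no better bound, and are not offered as models of a particular metal.

Linear stability does not by itself exclude oscillations of finite amplitude, but (\ref{key}) controls these as well. Let $\ell=\ln(T/T^*)$ and
\[
{\cal V}=\int\left[CT^{*2}(e^\ell-1-\ell)+kT^{*2}H\right]\ge0 .
\]
Since $kT^{*2}\phi=T^*(1-e^{-\ell})$, Eq.~(\ref{eom}) gives
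\[
\dot{\cal V}=-Q\left(T^*(e^\ell-1),\,T^*(1-e^{-\ell})\right)+\int kT^{*2}(\dot H-\phi\,\dot U).
\]
For functions $w_1,w_2$ that vanish where the surface is held at $T_0$, the equation ${\cal L}\theta=P$ implies
\[
Q(T^*w_1,T^*w_2)=\int\left[\kappa T^{*2}\nabla w_1\cdot\nabla w_2+(P+hT_0)T^*w_1w_2\right].
\]
With $w_1=e^\ell-1$ and $w_2=1-e^{-\ell}$ we have $\nabla w_1\cdot\nabla w_2=|\nabla\ell|^2$ and $w_1w_2\ge\ell^2$. The first term of $\dot{\cal V}$ is therefore at most $-Q[T^*\ell]$.

Suppose now that $\eta$ bounds the peak dissipation, so that $kT^*(\sigma+2K)\le\eta P$ throughout the motion. Let $\Phi$ be the largest value reached by $2e^{2|\ell|}(e^\xi-1-\xi)/\xi^2$, a factor which tends to 1 at small amplitude. By (\ref{key}) and $|1-e^{-\ell}|\le|\ell|e^{|\ell|}$, the second term of $\dot{\cal V}$ is at most $\Phi\int\Gamma(T^*\ell)^2$. Using (\ref{Lam}), we arrive at
\begin{equation}
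\dot{\cal V}\le-(1-\Lambda\Phi)\,Q[T^*\ell].
\label{nl}
\end{equation}
If $\Lambda\Phi<1$, then $Q[T^*\ell]$ has a finite integral over all time. No periodic, chaotic or travelling variation of temperature can then be sustained. Large bursts that violate these amplitude conditions, such as the release of a long-accumulated store, are not excluded.

The same bounds hold for the usual rate theory of vacancies and interstitials. Let pairs be created at a constant rate $K_0$ and removed by recombination or at sinks, each thermal step having its reverse. Following Horn and Jackson~\cite{hj}, we use as configurations the empty state, V, I and VI. Their occupations are $1$, $n_V$, $n_I$ and $n_Vn_I$, and their energies are $0$, $\epsilon_V$, $\epsilon_I$ and $\epsilon_V+\epsilon_I$. The stationary net fluxes from the last three to the empty state are $S$, $S$ and $K_0-S$. They have the signs of the chemical potentials $\mu_V$, $\mu_I$ and $\mu_V+\mu_I$. All three thus share one sign, which is positive because $K_0>0$.

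We replace the pair source by three constant sources of these strengths, a change that leaves the rate equations unaltered (compare Ref.~\cite{cjy}). The fluxes now balance at each configuration, so (\ref{id}) holds with $H$ and $U$ summed over the two species, and the upper bounds follow as before. Moreover $kT^*(\sigma^*+2K^*)\le K_0(\mu_V+\mu_I+4kT^*)$, which for dilute defects is below the stored power $K_0(\epsilon_V+\epsilon_I)$.

Finally, we estimate these quantities for the foils of Ref.~\cite{sen}. A flux of $5\times10^9$ oxygen ions~cm$^{-2}$~s$^{-1}$, losing 2 and 2.25~MeV/$\mu$m, deposits $P=1.6\times10^7$ and $1.8\times10^7$~W/m$^3$ in Fe and Ni respectively. We use the handbook values $\kappa=80$ and 91~W/(m\,K), and $C=3.5\times10^6$ and $4.0\times10^6$~J/(m$^3$\,K). The foil length is $L=15$~mm and the irradiated width is $L_b=5$~mm. We assume a centred beam and ends held at 300~K. The peak rise is then $PL_b(2L-L_b)/8\kappa\simeq3.1$~K in both metals, and
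\begin{equation}
\Lambda\simeq\eta\,(W/1\,{\rm eV})^2,\qquad
\lambda\le\max(\Gamma/C)\simeq1.4\,\eta\,(W/1\,{\rm eV})^2\ {\rm s}^{-1}.
\label{num}
\end{equation}
Further cooling would lower $\Lambda$, and poor contact at the ends would raise it. The bound on $\lambda$ holds for any mounting.

We draw two inferences from (\ref{num}). First, displacement damage cannot drive the instability. Nuclear collisions receive less than 1\% of the deposited energy~\cite{sen}. The standard estimate~\cite{nrt}, with a displacement threshold of 40~eV, gives at most one pair per 100~eV of this share. Generous values of 7~eV per pair and $W=9$~eV then yield $\eta<7\times10^{-4}$ and $\Lambda<0.06$. Excursions of 3~K bring in only $\Phi\simeq2$. Second, rearrangements caused by electronic loss can drive it only if $\eta W^2$ exceeds about 1~eV$^2$. With $W=1$~eV, essentially the whole beam power would have to pass through them. If 1\% does so, a single unit must span more than 10~eV.

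The same estimate shows that heating contributes appreciably to the measured voltage. For the silver run of Ref.~\cite{sen} ($8\times10^8$ ions~cm$^{-2}$~s$^{-1}$, 15~MeV/$\mu$m) the peak rise is 3.8~K. With a temperature coefficient of $5\times10^{-3}$~K$^{-1}$, this raises the resistivity reversibly by nearly 2\%, compared with the reported 3.5\%. Its relaxation time, $CL^2/\pi^2\kappa\simeq1$~s, is also of the observed order. We do not identify the origin of the transient jumps. In particular, long-range elastic coupling between units lies outside Eq.~(\ref{eom}).

In conclusion, we have found the exact limit that dissipation places on thermal feedback in an irradiated solid, for any specimen shape and any network of activated rearrangements. The threshold and the largest growth rate depend on the microstructure only through its energy span and the power it takes up. Networks can be unstable below the one-step threshold, but never below (\ref{Lam}) or (\ref{108}). The proposal of dissipative structures in cold-rolled Fe and Ni thereby becomes a quantitative condition that any thermal mechanism of this kind must meet.

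\end{document}
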